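\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{question}{Question}

\newcommand{\M}[1]{\overline{M}_{0,#1}}
\newcommand{\eff}{\mathrm{Eff}}
\newcommand{\peff}{\overline{\mathrm{Eff}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Pic}{Pic}

\title[Effective $2$-cycles on $\overline{M}_{0,7}$]{The cone of effective $2$-cycles on $\overline{M}_{0,7}$ is neither finitely generated nor closed}
\author{Claude}
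\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schaffler proved that the boundary strata and the lifts of the Keel-Vermeire divisors do not generate the cone of effective $2$-cycles on $\M{7}$. We show that no finite set of cycles generates it. Over any algebraically closed field, we construct infinitely many rigid extremal surfaces in $\M{7}$, and we prove that the effective cone is not closed and that its closure has uncountably many extremal rays. The same holds for $k$-cycles on $\M{n}$ whenever $1<k<n-4$. We also show that special hypertree surfaces are extremal. This answers all three questions raised by Schaffler.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\eff_k(\M{n})$ be the cone of numerical classes of effective $k$-cycles on the moduli space of stable $n$-pointed rational curves, and let $\peff_k(\M{n})$ be its closure. Fulton asked whether the boundary strata generate this cone (see \cite{KM}). The first counterexamples were the Keel-Vermeire divisors on $\M{6}$ (see \cite{Ver}). In that case the failure is mild, because these $15$ divisors and the boundary divisors do generate $\eff_2(\M{6})$ (see \cite{HT}, \cite{Cas}).

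The first case in which the cycles are neither curves nor divisors is $\eff_2(\M{7})$. It was studied by Schaffler in \cite{Sch}. He listed $735$ extremal rays: $420$ come from boundary strata, whose extremality is due to Chen and Coskun \cite{CC15}, and $315$ from Keel-Vermeire divisors lifted to the boundary of $\M{7}$. His main theorem states that these do not generate the cone, since they miss certain blow ups of $\PP^2$ called \emph{special hypertree surfaces}. He then defined a larger cone $V_2^{KV+CT}(\M{7})$ by adding all the embedded blow ups of $\PP^2$ of Castravet and Tevelev \cite{CT12}, and posed three questions in \cite[Section 6]{Sch}: whether this cone is all of $\eff_2(\M{7})$, whether some embedded blow up is extremal, and whether $\eff_2(\M{7})$ is closed.

Much more is now known about divisors. The pseudoeffective cone of divisors on $\M{n}$ is not polyhedral for $n\geq10$ by Castravet, Laface, Tevelev and Ugaglia \cite{CLTU}, and for $n\geq8$ by Mullane \cite{Mul25}. Recently Braun \cite{Bra} found infinitely many rigid extremal divisors on $\M{7}$ in every characteristic, and over $\mathbb{C}$ a Cantor set of limits of extremal rays. By Schaffler's lifting lemma, it follows that $\eff_k(\M{n})$ is not finitely generated for $3\leq k\leq n-4$. This method cannot reach $k=2$, since the divisors to be lifted would come from the polyhedral cone $\eff_2(\M{6})$. For cycles of higher codimension in positive genus, see \cite{CC15}, \cite{Mul20} and \cite{Choi}.

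Throughout, the base field $\K$ is algebraically closed and its characteristic is arbitrary. Our main result (Theorems~\ref{thm:isolated} and \ref{thm:round}) is the following.

\begin{theorem*}
There are infinitely many rigid surfaces in $\M{7}$ which meet $M_{0,7}$ and span distinct extremal rays of both $\eff_2(\M{7})$ and $\peff_2(\M{7})$. Moreover, $\peff_2(\M{7})$ has uncountably many extremal rays containing no nonzero effective class. In particular, $\eff_2(\M{7})$ is neither finitely generated nor closed.
\end{theorem*}

Hence the first and third of Schaffler's questions have a negative answer. The second has a positive answer: every special hypertree surface is rigid and extremal (Theorem~\ref{thm:hypertree}). In Theorem~\ref{thm:general} we extend the main result to the whole range $1<k<n-4$. Together with the results on divisors quoted above, this shows that for $2\leq k\leq n-4$ the cone $\eff_k(\M{n})$ is finitely generated if and only if $(k,n)=(2,6)$.

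The proof takes place in the preimage $D\subset\M{7}$ of a Keel-Vermeire divisor. Four cross-ratios identify $D$ birationally with the fiber square of the elliptic modular surface
\[
x(x-1)y(y-1)=\tau,
\]
and our surfaces are defined by linear relations in the group law. This way of producing extremal divisors on a threefold is the one used by Chen and Coskun for $\overline{M}_{1,3}$ in \cite{CC14}. An extremal divisor of $D$, however, need not remain extremal in $\M{7}$. The main point is therefore to extend the classes of certain elliptic curves covering $D$ to nef classes of codimension $2$ on $\M{7}$. We write down such a family $\Lambda_t$, $|t|\leq\frac12$, explicitly. It depends quadratically on $t$, and it shows that an arc of the circular cone of the square of an elliptic curve survives in a linear projection of $\peff_2(\M{7})$.

Section~\ref{sec:prelim} fixes the notation and a criterion for extremality. In Section~\ref{sec:KV} we describe $D$ and define $\Lambda_t$. In Section~\ref{sec:abelian} we construct the abelian surface fibration and deduce that $\Lambda_t$ is nef. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:hypertree} treats special hypertree surfaces, and Section~\ref{sec:general} treats general $k$ and $n$ and ends with an open question.

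\tableofcontents

\section{Preliminaries: nef divisors and isolated subvarieties}\label{sec:prelim}

Subvarieties are irreducible, and cycles have real coefficients. Given an ample divisor $H$ on $\M{n}$, put $\deg\sigma=H^k\cdot\sigma$ for $\sigma\in N_k(\M{n})$. The Chow ring of $\M{n}$ is generated by divisors (see \cite{Keel}), so every linear form on $N_k(\M{n})$ is a linear combination of products of ample divisors. It is therefore bounded in absolute value by a multiple of $\deg$ on $\peff_k(\M{n})$. In particular, pseudoeffective classes of degree at most a given constant form a compact set.

\begin{notation}
Boundary divisors are denoted by $\delta_I$ on $\M{6}$ and by $\Delta_I$ on $\M{7}$. The map $\pi\colon\M{7}\to\M{6}$ forgets the label $7$; it is the universal curve. For four distinct labels, $\chi_{ijkl}$ is the pullback of the class of a point under the map to $\M{\{i,j,k,l\}}\cong\PP^1$. It is nef, and it is the sum of the boundary divisors separating $\{i,j\}$ from $\{k,l\}$. If $7\notin\{i,j,k,l\}$, we use the same symbol on $\M{6}$ and on $\M{7}$. The cotangent class $\psi_i$ is also nef, and it is the sum of the boundary divisors separating $i$ from two other fixed labels.
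\end{notation}

Put $\psi_{56}=\psi_5+\psi_6-2\Delta_{56}$ on $\M{7}$. This class is nef, because $\psi_5-\Delta_{56}$ is the pullback of $\psi_5$ under the map forgetting $6$, and symmetrically. We will need the degrees of the following classes on the components of a fiber of $\pi$.
\begin{itemize}
\item $\chi_{ijk7}$ has degree $1$ on the component which survives when all labels except $i,j,k$ are forgotten, and degree $0$ on the others.
\item For $i\neq7$, $\psi_i=\pi^*\psi_i+\Delta_{i7}$ has degree $1$ on the component carrying $i$, and degree $0$ on the others.
\item Over a point of $\delta_{ij}$, the divisor $\Delta_{ij7}$ has degree $-1$ on the tail carrying $i,j$, degree $1$ on the adjacent component, and degree $0$ on the others. The degrees of $\Delta_{ij}=\pi^*\delta_{ij}-\Delta_{ij7}$ are the opposite ones. Both divisors miss all other fibers.
\end{itemize}

\begin{definition}
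A $k$-dimensional subvariety $Z\subset\M{n}$ is \emph{isolated} if some linear form on $N_k(\M{n})$ is negative on $Z$ and nonnegative on every other $k$-dimensional subvariety. It is \emph{rigid} if every effective cycle whose class is proportional to $[Z]$ is supported on $Z$.
\end{definition}

\begin{lemma}\label{lem:isolated}
If $Z$ is isolated, there is a linear form $\mu$ with $\mu(Z)=0$ and $\mu(Z')\geq\deg Z'$ for all $k$-dimensional subvarieties $Z'\neq Z$. Moreover, $Z$ is rigid and spans an extremal ray of both $\eff_k(\M{n})$ and $\peff_k(\M{n})$. Distinct isolated subvarieties span distinct rays.
\end{lemma}

\begin{proof}
Rescale the form $\lambda$ in the definition so that $\lambda(Z)=-\deg Z$, and take $\mu=\lambda+\deg$. Rigidity and the last statement follow at once. Suppose that effective cycles $c_iZ+R_i$, with $Z$ not a component of $R_i$, converge numerically to a class killed by $\mu$. Then $\deg R_i\leq\mu(R_i)\to0$, so the limit is a multiple of $[Z]$. Thus $\mu$ is nonnegative on $\peff_k(\M{n})$ and vanishes there exactly on the ray of $Z$.
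\end{proof}

\section{A Keel-Vermeire divisor and its preimage in $\M{7}$}\label{sec:KV}

\subsection{The Keel-Vermeire divisor $T$}
Let $p_1,\ldots,p_6\in\PP^2$ be the intersection points of four general lines, labeled so that the collinear triples are $145$, $136$, $235$, $246$. These points span three more lines, indexed by $12$, $34$, $56$. Let $T$ be the blow up of $\PP^2$ at the six points. Denote by $E_k$ the exceptional curves, by $L_I$ the strict transforms of the seven lines, and by $\ell$ the class of a general line.

By \cite[Theorem 3.1]{CT12}, projecting $p_1,\ldots,p_6$ from a variable point defines a closed embedding $T\subset\M{6}$ with the following properties: $\delta_I|_T=L_I$ for each of the seven lines, $\delta_{ij}|_T=E_k$ whenever $ijk$ is a collinear triple, and the other boundary divisors miss $T$. The divisors obtained from $T$ by permuting the labels are the Keel-Vermeire divisors (see \cite[Section 9]{CT13}). The general curve over $E_k$ is a chain of three components, and its two tails carry the following pairs of labels:
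\[
E_1\colon 45,36;\quad E_2\colon 35,46;\quad E_3\colon 16,25;\quad E_4\colon 15,26;\quad E_5\colon 14,23;\quad E_6\colon 13,24.
\]
Expanding in boundary divisors, we find
\begin{equation}\label{eq:restr}
\begin{aligned}
\chi_{3456}|_T&=2\ell-E_3-E_4-E_5-E_6,&\qquad \chi_{1256}|_T&=2\ell-E_1-E_2-E_5-E_6,\\
\chi_{1234}|_T&=2\ell-E_1-E_2-E_3-E_4,& \psi_6|_T&=2\ell-E_5-E_6.
\end{aligned}
\end{equation}
We also regard $\ell$ as a curve class on $\M{6}$.

\begin{lemma}\label{lem:T}
\emph{(i)} We have $\ell\cdot T=-1$, and $\ell\cdot Z\geq0$ for every other prime divisor $Z\subset\M{6}$. In particular, $T$ is isolated.

\emph{(ii)} In terms of the coordinates $z_i$ of the marked points, $T\cap M_{0,6}$ is given by
\begin{equation}\label{eq:KV}
(z_5-z_1)(z_5-z_2)(z_6-z_3)(z_6-z_4)=(z_6-z_1)(z_6-z_2)(z_5-z_3)(z_5-z_4).
\end{equation}
Every forgetful map $\M{6}\to\M{5}$ is birational on $T$.
\end{lemma}

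\begin{proof}
(i) The canonical class of $\M{6}$ has coefficient $-\frac25$ on each $\delta_{ij}$ and $-\frac15$ on each of the ten divisors $\delta_{ijk}$ (see \cite{KM}). Its degree on $\ell$ is thus $-\frac65-\frac45=-2$. Since $K_T\cdot\ell=-3$, adjunction gives $\ell\cdot T=-1$. The second claim holds because lines cover a dense subset of $T$.

(ii) If we project from $p$, the ratio of the two sides of \eqref{eq:KV} is computed by replacing $z_i-z_j$ with $\det(p,p_i,p_j)$. Both sides then become equations of the union of the four lines, so the ratio is constant. At a general point of the line $p_5p_6$ we have $z_5=z_6$, so the constant is $1$. With $z_5=0$ and $z_6=\infty$ the equation reads $z_1z_2=z_3z_4$. Hence it defines an irreducible surface, on which forgetting $1$ is birational. The symmetries of the configuration are transitive on the six labels.
\end{proof}

\subsection{The threefold $D$}
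Let $D=\pi^{-1}(T)$. At a node of a fiber, $D$ has an \'etale local equation $xy=f$, where $f$ is a local equation of one of the smooth curves $E_k$, $L_I$ on $T$. So $D$ is a smooth irreducible threefold.

We call \emph{vertical boundary divisors} the components of the preimages of the $13$ curves $E_k$, $L_I$. They are:
\begin{itemize}
\item the $15$ surfaces $B_{ij}=D\cap\Delta_{ij7}$, swept out by the tails carrying two labels $i,j$;
\item the $6$ surfaces $C_k$, swept out by the middle components over $E_k$;
\item the $3$ surfaces $C_{ij}=D\cap\Delta_{ij}$ for $ij=12,34,56$;
\item the $8$ components over $L_{145}$, $L_{136}$, $L_{235}$, $L_{246}$.
\end{itemize}
Their complement in $D$ is the product of $\PP^1$ with the complement of seven lines in $\PP^2$. Hence \emph{$\Pic(D)$ is generated by the vertical boundary divisors and the section $\Sigma=D\cap\Delta_{57}$.}

Let $Z$ be a vertical boundary divisor and let $F$ be a general fiber of $Z\to\pi(Z)$. For divisors $N$ on $\M{6}$ and $G$ on $\M{7}$ we have
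\begin{equation}\label{eq:vertical}
\pi^*N\cdot G\cdot Z=(N\cdot\pi(Z))\,(G\cdot F),\qquad \pi^*\ell\cdot Z=0.
\end{equation}

\subsection{A quadratic family of classes}

\begin{definition}
Consider the following products of nef divisors on $\M{7}$:
\[
\alpha=\chi_{3456}\chi_{1267}+\chi_{1256}\chi_{3457},\qquad
\beta=\chi_{3456}\chi_{1257}+\chi_{1256}\chi_{3467},\qquad
\kappa=\chi_{1234}\psi_{56}.
\]
For $t\in\mathbb{R}$, define
\[
\Lambda_t=(1+2t)\,\alpha+(1-2t)\,\beta+t^2\kappa+4(1+t^2)\,\pi^*\ell.
\]
\end{definition}

\begin{lemma}\label{lem:outside}
If a surface $Z\subset\M{7}$ is not contained in $D$, then $\pi^*\ell\cdot Z\geq0$. Hence $\Lambda_t\cdot Z\geq0$ for $|t|\leq\frac12$.
\end{lemma}

\begin{proof}
The cycle $\pi_*Z$ is zero or a positive multiple of a prime divisor other than $T$. Apply Lemma~\ref{lem:T}(i).
\end{proof}

\begin{lemma}\label{lem:table}
We have the following intersection numbers on $\M{7}$.
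\[
\begin{array}{l|cccc|c}
 &\alpha&\beta&\kappa&\pi^*\ell&\Lambda_t\\ \hline
B_{45},\ B_{26},\ B_{35},\ B_{16}&1&0&1&0&(1+t)^2\\
B_{46},\ B_{25},\ B_{36},\ B_{15}&0&1&1&0&(1-t)^2\\
B_{34},\ C_6,\ B_{12},\ C_5&2&2&0&0&4\\
C_{56}&0&0&4&0&4t^2\\
\text{other vertical boundary divisors}&0&0&0&0&0\\
\Sigma&2&2&4&-1&0
\end{array}
\]
\end{lemma}

\begin{proof}
For the vertical boundary divisors we use \eqref{eq:restr}, \eqref{eq:vertical} and the degrees listed in Section~\ref{sec:prelim}.

The class $\chi_{3456}$ has degrees $1,1,1,1,2$ on $E_3,E_4,E_5,E_6,L_{12}$, and degree $0$ on the other boundary curves of $T$. Over these five curves, the components on whose fibers $\chi_{1267}$ has degree $1$ are $B_{16},B_{26},C_5,C_6,B_{12}$. For $\chi_{1257}$ they are $B_{25},B_{15},C_5,C_6,B_{12}$.

Similarly, the nonzero degrees of $\chi_{1256}$ are $1,1,1,1,2$ on $E_1,E_2,E_5,E_6,L_{34}$. The corresponding components are $B_{45},B_{35},C_5,C_6,B_{34}$ for $\chi_{3457}$, and $B_{36},B_{46},C_5,C_6,B_{34}$ for $\chi_{3467}$. This gives the entries for $\alpha$ and $\beta$.

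The nonzero degrees of $\chi_{1234}$ are $1,1,1,1,2$ on $E_1,E_2,E_3,E_4,L_{56}$. Over $E_1,\ldots,E_4$, the class $\psi_{56}$ has degree $1$ on each tail and $0$ on the middle component. Over $L_{56}$ it has degree $0$ on the tail carrying $5,6$ and degree $2$ on the other component. This gives the entries for $\kappa$.

Finally, identify $\Delta_{57}$ with $\M{6}$ by means of $\pi$. Then $\chi_{1257}$ and $\chi_{3457}$ restrict to zero, while $\chi_{1267},\chi_{3467},\psi_{56}$ restrict to $\chi_{1256},\chi_{3456},\psi_6$. The last row now follows from \eqref{eq:restr} and Lemma~\ref{lem:T}(i).
\end{proof}

\section{An abelian surface fibration on $D$}\label{sec:abelian}

\subsection{A family of elliptic curves}
Let $Y=\{\tau\in\mathbb{A}^1:\tau(1-16\tau)\neq0\}$. For $\tau\in Y$, let $\E_\tau\subset\PP^1\times\PP^1$ be the curve of bidegree $(2,2)$ with affine equation
\[
x(x-1)y(y-1)=\tau.
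\]
It is smooth in every characteristic, and we obtain a family of elliptic curves $\E\to Y$ with origin $(\infty,0)$. The points at infinity are $P_0=(\infty,0)$, $P_1=(0,\infty)$, $P_2=(\infty,1)$, $P_3=(1,\infty)$, and
\begin{equation}\label{eq:divs}
\begin{aligned}
\divi(x)&=2P_1-P_0-P_2,&\qquad\divi(x-1)&=2P_3-P_0-P_2,\\
\divi(y)&=2P_0-P_1-P_3,&\divi(y-1)&=2P_2-P_1-P_3.
\end{aligned}
\end{equation}
It follows that $\rho=P_1$ has order $4$ and that $P_j=j\rho$. The involutions $x\mapsto1-x$ and $y\mapsto1-y$ are $u\mapsto-u$ and $u\mapsto2\rho-u$ respectively. In particular, $y$ is an even function, and translation by $2\rho$ is $(x,y)\mapsto(1-x,1-y)$.

Let $W=\E\times_Y\E$, with fibers $A_\tau=\E_\tau\times\E_\tau$. We write its points as $(u,v)$, with $u=(x_1,y_1)$ and $v=(x_2,y_2)$. Consider the $13$ prime divisors
\[
U_j=\{u=j\rho\},\quad V_j=\{v=j\rho\},\quad N_j=\{u+v=j\rho\}\quad(0\leq j\leq3),\qquad\Theta=\{u=v\},
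\]
and let $W^\circ$ be the complement of their union. Define $\varphi\colon W\dashrightarrow\M{7}$ by $z_5=0$, $z_6=1$, $z_7=\infty$ and
\begin{equation}\label{eq:phi}
z_1=\frac{x_1}{x_1-x_2},\qquad z_2=\frac{x_1-1}{x_1-x_2},\qquad z_3=\frac{y_2}{y_2-y_1},\qquad z_4=\frac{y_2-1}{y_2-y_1}.
\end{equation}

If $f$ is a function of degree $2$ on an elliptic curve, with poles $P$ and $Q$, then the divisor of zeros of $f(u)-f(v)$ is $\Theta+\{u+v=P+Q\}$. We also have
\[
z_1-z_3=\frac{x_1y_1-x_2y_2}{(x_1-x_2)(y_1-y_2)},
\]
and the formulas for $z_2-z_3$, $z_1-z_4$, $z_2-z_4$ are obtained by replacing $x_i$ with $x_i-1$, or $y_i$ with $y_i-1$, or both. Writing $[ij]=\divi(z_i-z_j)$, we deduce from \eqref{eq:divs} that $[56]=0$ and
\begin{equation}\label{eq:brackets}
\begin{gathered}
\begin{aligned}
{}[12]&=U_0+U_2+V_0+V_2-\Theta-N_2,&\quad[34]&=U_1+U_3+V_1+V_3-\Theta-N_0,\\
{}[15]&=2U_1+V_0+V_2-\Theta-N_2,&[35]&=2V_0+U_1+U_3-\Theta-N_0,\\
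{}[25]&=2U_3+V_0+V_2-\Theta-N_2,&[45]&=2V_2+U_1+U_3-\Theta-N_0,\\
{}[16]&=2V_1+U_0+U_2-\Theta-N_2,&[36]&=2U_0+V_1+V_3-\Theta-N_0,\\
{}[26]&=2V_3+U_0+U_2-\Theta-N_2,&[46]&=2U_2+V_1+V_3-\Theta-N_0,
\end{aligned}\\
\begin{aligned}
{}[13]&=N_1+U_0+U_1+V_0+V_1-\Theta-N_0-N_2,\\
{}[14]&=N_3+U_1+U_2+V_1+V_2-\Theta-N_0-N_2,\\
{}[24]&=N_1+U_2+U_3+V_2+V_3-\Theta-N_0-N_2,\\
{}[23]&=N_3+U_3+U_0+V_3+V_0-\Theta-N_0-N_2.
\end{aligned}
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:birational}
The map $\varphi$ is birational onto $D$. It is an open immersion into $D$ on an open set $W'\supseteq W^\circ$ whose complement in $W$ has dimension at most $1$. The strict transforms of the $13$ divisors are
\[
\begin{array}{cccc|cccc|cccc|c}
U_0&U_1&U_2&U_3&V_0&V_1&V_2&V_3&N_0&N_1&N_2&N_3&\Theta\\ \hline
B_{45}&B_{26}&B_{35}&B_{16}&B_{46}&B_{25}&B_{36}&B_{15}&B_{34}&C_6&B_{12}&C_5&C_{56}
\end{array}
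\]
The section $\Sigma$ and the other vertical boundary divisors are disjoint from $\varphi(W')$.
\end{proposition}

\begin{proof}
By \eqref{eq:brackets}, $\varphi$ maps $W^\circ$ into $M_{0,7}$. Solving \eqref{eq:phi} gives
\[
x_1=\frac{z_5-z_1}{z_2-z_1},\qquad y_1=\frac{z_6-z_3}{z_4-z_3},\qquad x_2=\frac{z_6-z_1}{z_2-z_1},\qquad y_2=\frac{z_5-z_3}{z_4-z_3}.
\]
In these coordinates on $M_{0,7}$, equation \eqref{eq:KV} becomes
\[
x_1(x_1-1)y_1(y_1-1)=x_2(x_2-1)y_2(y_2-1).
\]
Hence $\varphi$ maps $W^\circ$ isomorphically onto an open subset of $D$.

The four coordinates are cross-ratios, so they define a morphism $\M{7}\to(\PP^1)^4$. Its composition with $\varphi$ is the natural map $W\to(\PP^1)^4$. The latter is injective away from the $16$ sections $(i\rho,j\rho)$, because $\tau$ is determined by any affine point of $\E_\tau$. Therefore $\varphi$ contracts no divisor, and $W'$ exists by Zariski's main theorem.

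Given a prime divisor of $W$, call $I\subset\{1,\ldots,6\}$, $2\leq|I|\leq5$, a \emph{cluster} if the orders of the $z_i-z_j$ with $i,j\in I$ are larger than the orders of the $z_i-z_k$ with $i\in I$, $k\notin I$. Since $z_7=\infty$, the divisor is then mapped into $\Delta_I$. From \eqref{eq:brackets} we read off the clusters
\[
1236,\ 1345,\ 1246,\ 2345\ \text{ for }U_0,\ldots,U_3,\qquad 1235,\ 1346,\ 1245,\ 2346\ \text{ for }V_0,\ldots,V_3.
\]
Likewise we find $1256$ for $N_0$, both $13$ and $24$ for $N_1$, $3456$ for $N_2$, both $14$ and $23$ for $N_3$, and $56$ for $\Theta$. This identifies the strict transforms; for example, $D\cap\Delta_{1236}=D\cap\Delta_{457}=B_{45}$. The last statement follows because $\varphi(W^\circ)\subset M_{0,7}$.
\end{proof}

\subsection{Nefness of $\Lambda_t$}
For a rational number $r$ with $|r|<\frac12$, we always write
\[
r=\frac{a-b}{a+b},\qquad\text{with $a,b$ coprime positive integers.}
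\]
The map $w\mapsto(aw,bw)$ embeds $\E_\tau$ in $A_\tau$. For general $\tau$ the set $A_\tau\setminus W'$ is finite, so a general translate of this elliptic curve lies in $W'$. Denote by $\gamma_r\subset D$ the image of such a translate. These complete curves cover a dense subset of $D$.

\begin{proposition}\label{prop:nef}
For every divisor $Z$ on $D$ we have
\begin{equation}\label{eq:key}
\Lambda_r\cdot Z=\frac{4}{(a+b)^2}\,(\gamma_r\cdot Z),
\end{equation}
where the left side is computed on $\M{7}$ and the right side on $D$. Consequently, $\Lambda_t$ is nonnegative on $\peff_2(\M{7})$ for all real $t$ with $|t|\leq\frac12$.
\end{proposition}

\begin{proof}
Multiplication by $m$ on an elliptic curve has degree $m^2$. So the divisors $U_j$, $V_j$, $N_j$, $\Theta$ have degrees $a^2$, $b^2$, $(a+b)^2$, $(a-b)^2$ on our translate. After multiplication by $4/(a+b)^2$, these numbers become $(1+r)^2$, $(1-r)^2$, $4$, $4r^2$. Comparing Proposition~\ref{prop:birational} with Lemma~\ref{lem:table}, we see that \eqref{eq:key} holds for $\Sigma$ and for all the vertical boundary divisors. These generate $\Pic(D)$, so \eqref{eq:key} holds in general.

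Since the curves $\gamma_r$ cover a dense subset of $D$, the class $\Lambda_r$ is nonnegative on surfaces contained in $D$. It is nonnegative on the other surfaces by Lemma~\ref{lem:outside}. The statement for real $t$ follows by continuity.
\end{proof}

\section{Extremal rays of the cone of effective $2$-cycles}\label{sec:main}

\subsection{The surfaces $S_r$}

\begin{definition}
For rational $r$ with $|r|<\frac12$, let $\mathcal{S}_r\subset W$ be the image of the embedding $\E\to W$, $w\mapsto(aw,bw+2\rho)$. Let $S_r\subset D$ be its strict transform.
\end{definition}

Put $v'=v+2\rho$. Then $\mathcal{S}_r$ is the prime divisor with equation $bu=av'$. It meets $W^\circ$, so $S_r$ meets $M_{0,7}$. If $r'$ corresponds to $(a',b')$, then $\gamma_{r'}\cdot S_r=(ba'-ab')^2$. Hence \eqref{eq:key} gives
\begin{equation}\label{eq:square}
\Lambda_t\cdot S_r=\bigl(b(1+t)-a(1-t)\bigr)^2=(a+b)^2(t-r)^2
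\end{equation}
for infinitely many $t$, and therefore for all $t$.

To prove that $S_r$ is isolated we perturb $\Lambda_r$, using the $1$-dimensional boundary stratum
\[
e=\Delta_{12}\cap\Delta_{36}\cap\Delta_{45}\subset D.
\]
This is the central component of the fiber of $\pi$ over the point $E_1\cap L_{12}=\delta_{12}\cap\delta_{36}\cap\delta_{45}$. On $e$ we have $z_1=z_2$, $z_3=1$, $z_4=0$, and $z_1$ is a coordinate. From $\pi^*E_1=B_{45}+C_1+B_{36}$ and $\pi^*L_{12}=B_{12}+C_{12}$ we get, on $D$,
\begin{equation}\label{eq:e}
e\cdot B_{45}=e\cdot B_{36}=e\cdot B_{12}=1,\qquad e\cdot C_1=-2,\qquad e\cdot C_{12}=-1.
\end{equation}
The section $\Sigma$ and the other vertical boundary divisors miss $e$.

\begin{lemma}\label{lem:covering}
The surface $S_r$ meets $e$, and $(\gamma_r-e)\cdot Z\geq0$ for every prime divisor $Z\neq S_r$ of $D$.
\end{lemma}

\begin{proof}
Fix $Z$ and choose $\tau$ general. Then $A_\tau\setminus W'$ is finite, and $\varphi$ does not map the elliptic curve $\Gamma=\mathcal{S}_r\cap A_\tau$ into $Z$. This curve passes through $p=(0,2\rho)$. Let $\widetilde A$ be the blow up of $A_\tau$ at $p$, with exceptional curve $\tilde e$. We claim that $\tilde\varphi\colon\widetilde A\dashrightarrow D$ is defined along $\tilde e$ and maps it isomorphically onto $e$.

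Among our $13$ divisors, only $U_0$, $V_2$, $N_2$ pass through $p$, and they cut pairwise transversal curves on $A_\tau$. So near $\tilde e$ there is a normal crossings divisor off which $f$ and $f-1$ are units, for every cross-ratio $f$. In local coordinates $s_1,s_2$ adapted to this divisor, $f$ is a unit times $s_1^is_2^j$. The exponents cannot have opposite signs, since otherwise $f-1$ would vanish on a curve through the origin other than the axes. Thus $f$ is a morphism to $\PP^1$ near $\tilde e$. The cross-ratios embed $\M{7}$ in a product of lines (see \cite{GHP}), so $\tilde\varphi$ is defined along $\tilde e$.

The order of $z_i-z_j$ along $\tilde e$ is the sum of the coefficients of $U_0,V_2,N_2$ in \eqref{eq:brackets}. It is $1$ for $ij=12$, it is $2$ for $ij=36,45$, and it is $0$ otherwise. Hence $\tilde\varphi(\tilde e)\subseteq e$. Near $p$ we have $\divi(z_1)=V_2-N_2$, so $z_1$ has degree $1$ on $\tilde e$. This proves the claim.

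The strict transform $\widetilde\Gamma$ meets $\tilde e$, so $S_r$ meets $e$. The pullback $\tilde\varphi^*Z$ is defined away from finitely many points, and extends to an effective divisor $\widetilde Z$ on $\widetilde A$ not containing $\widetilde\Gamma$. A general translate of $\Gamma$ is numerically equivalent to $\widetilde\Gamma+\tilde e$, and $\tilde\varphi$ is defined along it. Therefore $(\gamma_r-e)\cdot Z=\widetilde\Gamma\cdot\widetilde Z\geq0$.
\end{proof}

\begin{lemma}\label{lem:notcontained}
The surface $S_r$ does not contain $e$. Hence $e\cdot S_r>0$ on $D$.
\end{lemma}

\begin{proof}
Let $q\in e\cap S_r$ with $z_1(q)\neq0,1,\infty$, and put $c=(1-z_1(q))/z_1(q)\in\K^*$. We show that $bc=a$ in $\K$. Since $a$ and $b$ are coprime, this leaves at most one possibility for $q$.

Choose an arc $\operatorname{Spec}\K[[\theta]]\to S_r$ centered at $q$, with generic point in $\varphi(W^\circ)$. It gives $\tau\in\K((\theta))$ and points $u=(x_1,y_1)$, $v'=(1-x_2,1-y_2)$ of $\E_\tau(\K((\theta)))$ such that $bu=av'$. The functions
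\[
\xi=\frac1{x_1}=\frac{z_1-z_2}{z_1},\qquad y(u)=\frac{1-z_3}{z_4-z_3},\qquad y(v')=\frac{z_4}{z_4-z_3}
\]
vanish at $\theta=0$, while $\xi\,x(v')=(1-z_2)/z_1$ takes the value $c$. The functions $\mathsf{X}=\xi^2x(x-1)(y-1)^2$ and $\mathsf{Y}=-\xi x\mathsf{X}$ have poles only at the origin, of orders $2$ and $3$. They put $\E_\tau$ in the Weierstrass form
\[
\mathsf{Y}^2+\xi\mathsf{X}\mathsf{Y}=\mathsf{X}(\mathsf{X}-\xi^2\tau)^2.
\]
Here $\xi^2\tau=(1-\xi)y_1(y_1-1)$ vanishes at $\theta=0$. So the equation has coefficients in $\K[[\theta]]$ and reduces to $\mathsf{Y}^2=\mathsf{X}^3$. The points $u$ and $v'$ reduce to the smooth points $(1,-1)$ and $(c^2,-c^3)$.

For any integral Weierstrass equation, the points with smooth reduction form a subgroup on which reduction is a homomorphism (see \cite[Proposition VII.2.1]{Sil}, whose proof does not use minimality). The function $-\mathsf{X}/\mathsf{Y}$ identifies the smooth locus of the cuspidal cubic with the additive group. Thus $bu=av'$ gives $b=a/c$.
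\end{proof}

\begin{theorem}\label{thm:isolated}
For every rational $r$ with $|r|<\frac12$, the surface $S_r\subset\M{7}$ is isolated. Hence these surfaces are rigid and span infinitely many distinct extremal rays of $\eff_2(\M{7})$ and of $\peff_2(\M{7})$.
\end{theorem}

\begin{proof}
If $H_0$ is a sufficiently ample divisor on $\M{6}$, all the classes $\chi_{ijk7}+\Delta_{ij7}+\pi^*H_0$ are nef. Indeed, we only have to test curves in $\Delta_{ij7}\cong\PP^1\times\delta_{ij}$. There $\chi_{ijk7}+\Delta_{ij7}$ has degree $0$ on the first factor, so it is a pullback from $\delta_{ij}$. Define
\[
\nu=\chi_{1256}\,(\Delta_{457}+\Delta_{367}+2\pi^*H_0)+\tfrac12\chi_{3456}\,(\Delta_{127}+\pi^*H_0)+c\,\pi^*\ell,
\]
where $c=1+(2\chi_{1256}+\frac12\chi_{3456})\cdot H_0\cdot T>0$.

By \eqref{eq:vertical}, the class $\nu$ takes the values $-1,-1,-1,2,1$ on $B_{45},B_{36},B_{12},C_1,C_{12}$, and it vanishes on the other vertical boundary divisors. The section $\Sigma\cong T$ misses $\Delta_{367}$ and $\Delta_{127}$, and $\Delta_{457}$ restricts to $E_1$ on it. As $\chi_{1256}\cdot E_1=1$, our choice of $c$ gives $\nu\cdot\Sigma=0$. Comparing with \eqref{eq:e}, we conclude that
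\[
\nu\cdot Z=-e\cdot Z\qquad\text{for every divisor $Z$ on $D$.}
\]

Let $\lambda=\Lambda_r+\varepsilon\nu$, with $0<\varepsilon\leq\min\{1-2|r|,\,4/(a+b)^2\}$. By \eqref{eq:key}, on divisors of $D$ this class agrees with the curve class
\[
\Bigl(\frac4{(a+b)^2}-\varepsilon\Bigr)\gamma_r+\varepsilon(\gamma_r-e).
\]
By Lemma~\ref{lem:covering} it is nonnegative on every surface in $D$ other than $S_r$. Since $\gamma_r\cdot S_r=0$, Lemma~\ref{lem:notcontained} gives $\lambda\cdot S_r<0$.

On the other hand, $\lambda$ is the sum of the three products of nef divisors
\begin{gather*}
\varepsilon\chi_{1256}(\chi_{3457}+\Delta_{457}+\pi^*H_0),\qquad\varepsilon\chi_{1256}(\chi_{3467}+\Delta_{367}+\pi^*H_0),\\
\tfrac\varepsilon2\chi_{3456}(\chi_{1267}+\Delta_{127}+\pi^*H_0),
\end{gather*}
and of a linear combination of $\kappa$, $\pi^*\ell$ and the four summands of $\alpha$ and $\beta$. The coefficients of this combination are nonnegative, because $\varepsilon\leq1-2|r|$. By Lemma~\ref{lem:outside}, $\lambda$ is nonnegative on every surface not contained in $D$. So $S_r$ is isolated. The surfaces $S_r$ are pairwise distinct by \eqref{eq:square}, and Lemma~\ref{lem:isolated} finishes the proof.
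\end{proof}

\begin{corollary}
The cone $V_2^{KV+CT}(\M{7})$ is strictly contained in $\eff_2(\M{7})$.
\end{corollary}

\begin{proof}
By the pullback formulas in \cite[Theorem 3.1]{CT12}, the class of an embedded blow up of $\PP^2$ depends only on which subsets of the seven points are collinear. Hence $V_2^{KV+CT}(\M{7})$ is finitely generated.
\end{proof}

\subsection{Limits of the surfaces $S_r$}

\begin{lemma}\label{lem:height}
The degree of $S_r$ is at most a constant times $(a+b)^2$.
\end{lemma}

\begin{proof}
The valuations attached to the prime divisors of $D$, weighted by their degrees, satisfy the product formula on $\K(D)$. The corresponding height $h(f)$ of a nonzero function is the degree of its divisor of zeros. Regard $u$ and $v'$ as points of the elliptic curve $\E_\tau$ over $\K(D)=\K(W)$. Since $y$ is even, the theorem of N\'eron and Tate says that $P\mapsto h(y(P))$ differs from a quadratic form by a bounded function (see \cite[Chapters 3 and 5]{Lang}). Therefore $h(y(bu-av'))=O(a^2+b^2)$. Now $y$ vanishes at the origin, so $S_r$ is a component of the divisor of zeros of the nonconstant function $y(bu-av')$.
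\end{proof}

\begin{theorem}\label{thm:round}
For every real $s$ with $|s|<\frac12$, there is a class $\sigma_s$ which spans an extremal ray of $\peff_2(\M{7})$ and satisfies
\[
\Lambda_t\cdot\sigma_s=(t-s)^2\qquad\text{for all }t.
\]
These rays are pairwise distinct. If $s$ is irrational, then $\sigma_s$ is not effective. In particular, $\eff_2(\M{7})\neq\peff_2(\M{7})$.
\end{theorem}

\begin{proof}
Let $\mathcal{F}_s$ be the face of $\peff_2(\M{7})$ on which $\Lambda_s$ vanishes. For $\sigma\in\mathcal{F}_s$, the polynomial $\Lambda_t\cdot\sigma$ has degree at most $2$, vanishes at $s$, and is nonnegative near $s$ by Proposition~\ref{prop:nef}. So it equals $c(\sigma)(t-s)^2$, where $c$ is a nonnegative linear function on $\mathcal{F}_s$.

Let $r$ tend to $s$ through rational values. By Lemma~\ref{lem:height}, a subsequence of the classes $[S_r]/(a+b)^2$ converges. By \eqref{eq:square}, its limit lies in $\mathcal{F}_s$ and has $c=1$. The closed pointed cone $\mathcal{F}_s$ is generated by its extremal rays, so one of them is spanned by a class $\sigma_s$ with $c(\sigma_s)=1$. This ray is extremal in $\peff_2(\M{7})$, and it determines $s$.

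Suppose that $\sigma_s$ is represented by an effective cycle. All its components lie in $\mathcal{F}_s$, and one of them, say $Z$, has $c(Z)>0$. The polynomial $\Lambda_t\cdot Z=c(Z)(t-s)^2$ has integer coefficients, so $s$ is rational.
\end{proof}

\section{Extremality of the special hypertree surfaces}\label{sec:hypertree}

The next lemma adds a marked point to an isolated surface. The idea of pinning down a cycle by its images under several forgetful maps appears in \cite{ChT} and \cite{Mul20}, and in the proof of the main theorem of \cite{Sch}. Let $J\subset\{1,\ldots,n\}$ have five elements, and consider the forgetful maps
\[
p\colon\M{n+1}\to\M{n},\qquad q\colon\M{n+1}\to\M{J\cup\{n+1\}}.
\]

\begin{lemma}\label{lem:add}
Let $S\subset\M{n}$ be an isolated surface which meets $M_{0,n}$ and dominates $\M{J}$. Let $T'\subset\M{J\cup\{n+1\}}$ be a Keel-Vermeire divisor. Then there is a unique surface $S'\subset\M{n+1}$ with $p(S')=S$ and $q(S')=T'$, and it is isolated.
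\end{lemma}

\begin{proof}
The fiber of $p$ over the generic point of $S$ is a base change of the generic fiber of $\M{J\cup\{n+1\}}\to\M{J}$. By Lemma~\ref{lem:T}(ii), $T'$ cuts out a single rational point on it. This proves that $S'$ exists and is unique.

Let $\mu_S$ and $\mu_{T'}$ be the forms given by Lemma~\ref{lem:isolated}. For a $2$-cycle $Z$ on $\M{n+1}$, let $d(Z)$ be its degree over $\M{J}$. This is a linear function of $[p_*Z]$, and also of $[q_*Z]$. So there is $C>0$ such that $d(Z)\leq C\deg p_*Z$ and $d(Z)\leq C\deg q_*Z$ for all effective $Z$. Put
\[
\lambda(Z)=C\mu_S(p_*Z)+C\mu_{T'}(q_*Z)-d(Z).
\]
Then $\lambda(S')=-d(S')<0$. For any other surface $Z$ we have $p(Z)\neq S$ or $q(Z)\neq T'$. Thus the first two terms are nonnegative and one of them is at least $d(Z)$, so that $\lambda(Z)\geq0$.
\end{proof}

Recall from \cite[Section 5]{Sch} how a special hypertree surface is obtained. One takes seven points of $\PP^2$ such that, for three different labels, omitting that label leaves the six intersection points of four general lines. The surface is the closure in $\M{7}$ of the locus of projections of the seven points from a variable point.

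\begin{theorem}\label{thm:hypertree}
Every special hypertree surface is isolated. In particular, it is rigid and spans an extremal ray of $\eff_2(\M{7})$ and of $\peff_2(\M{7})$.
\end{theorem}

\begin{proof}
We may assume that $6$ and $7$ are among the three labels. The images $S$ and $T'$ of the surface under the maps forgetting $7$ and $6$ are then Keel-Vermeire divisors. By Lemma~\ref{lem:T}, we can apply Lemma~\ref{lem:add} with $n=6$ and $J=\{1,\ldots,5\}$.
\end{proof}

\section{Cycles of intermediate dimension on $\M{n}$ and a further question}\label{sec:general}

Lifts in the sense of \cite{Sch} are contained in the boundary. The following lemma produces isolated subvarieties which meet the interior instead.

\begin{lemma}\label{lem:induction}
Let $Z\subset\M{n}$ be an isolated subvariety of dimension $k$ which meets $M_{0,n}$, and let $p\colon\M{n+1}\to\M{n}$ be the forgetful map.

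\emph{(i)} The subvariety $p^{-1}(Z)$ is isolated.

\emph{(ii)} If $k=2$, there is an isolated surface in $\M{n+1}$ which meets $M_{0,n+1}$ and maps onto $Z$.
\end{lemma}

\begin{proof}
(i) The preimage is irreducible, since it is flat over $Z$ with irreducible generic fiber. Let $\lambda$ be a form isolating $Z$ and let $H$ be very ample on $\M{n+1}$. The form $\sigma\mapsto\lambda(p_*(H\cdot\sigma))$ is negative on $p^{-1}(Z)$. If $Z'$ is any other subvariety of dimension $k+1$, no component of a general hyperplane section of $Z'$ lies in $p^{-1}(Z)$. So the form is nonnegative on $Z'$.

(ii) Normalize $z_1=0$, $z_2=\infty$, $z_3=1$, and view $z_3,\ldots,z_n$ as functions on $Z$. Two of them, say $f$ and $g$, are algebraically independent. Let $P\subset\mathbb{Z}^2$ be the finite set of $(i,j)$ such that $f^ig^j$ is one of $z_3,\ldots,z_n$. It contains $(0,0)$, $(1,0)$ and $(0,1)$. Let $w_1$ be its largest element in the lexicographic order, and choose $w_2>w_3$ in $P$ so that $w_1,w_2,w_3$ are not collinear. Let $j_1,j_2,j_3$ be the corresponding labels. Then $Z$ dominates $\M{J}$ for $J=\{1,2,j_1,j_2,j_3\}$.

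Apply Lemma~\ref{lem:add} to the Keel-Vermeire divisor $z_{n+1}z_{j_3}=z_{j_1}z_{j_2}$. On the resulting surface, $z_{n+1}$ is the monomial in $f,g$ with exponent $w_1+w_2-w_3>w_1$. So it differs from all the other markings, and the surface meets $M_{0,n+1}$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $1<k<n-4$. There are infinitely many rigid $k$-dimensional subvarieties of $\M{n}$ which meet $M_{0,n}$ and span distinct extremal rays of both $\eff_k(\M{n})$ and $\peff_k(\M{n})$. Moreover, $\peff_k(\M{n})$ has uncountably many extremal rays containing no nonzero effective class.
\end{theorem}

\begin{proof}
Starting from $S_r$, apply part (ii) of Lemma~\ref{lem:induction} $n-k-5$ times and then part (i) $k-2$ times. We obtain an isolated $k$-dimensional subvariety which meets $M_{0,n}$ and maps onto $S_r$. This proves the first statement, by Lemma~\ref{lem:isolated}.

Let $p\colon\M{n}\to\M{7}$ be the forgetful map, let $H$ be very ample on $\M{n}$, and put $\Phi(\sigma)=p_*(H^{k-2}\cdot\sigma)$. This linear map preserves effective and pseudoeffective classes. Factor $p$ as $\M{n}\to\M{k+5}\xrightarrow{p_1}\M{7}$, and let $i$ be a section of the first map. By the projection formula, $\Phi(i_*p_1^*\sigma)=d\sigma$, where $d>0$ is the degree of a fiber of $p_1$ with respect to $i^*H$. Hence $\Phi$ maps $\peff_k(\M{n})$ onto $\peff_2(\M{7})$.

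For each irrational $s$ with $|s|<\frac12$, the pseudoeffective classes mapping into the ray of $\sigma_s$ therefore form a face of $\peff_k(\M{n})$ on which $\Phi$ is nonzero. Some extremal ray of this face maps onto the ray of $\sigma_s$. By Theorem~\ref{thm:round}, these rays are distinct and contain no nonzero effective class.
\end{proof}

All the surfaces $S_r$ lie in the single divisor $D$, and every special hypertree surface lies in one of its images under permutations of the labels. Our arguments do not settle the following.

\begin{question}
Is there a divisor in $\M{7}$, possibly reducible, whose surfaces generate $\eff_2(\M{7})$?
\end{question}

\end{document}
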